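\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Sparse sets of permutations of transitivity $n-O(\sqrt n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the transpositions, with or without the identity, tile the symmetric group $S_n$, then the other factor of the tiling has density about $2/n^2$ and is about $n/2$-transitive. Fang and Xia conjectured that sets with this much transitivity are trivial. We show that sparse sets can be far more transitive, and we locate the point where they cease to exist. For every $m\geq C\sqrt n$, the group $S_n$ can be partitioned into $(n-m)$-transitive sets of density at most $(m^2/n)^{-cm}$, where $c$ and $C$ are positive constants. For $m\leq(2-\delta)\sqrt n$, on the other hand, every $(n-m)$-transitive set has density at least $n^{-O_\delta(1)}$. The construction rests on a general existence theorem for designs. It uses the reverse Minkowski theorem in place of the short parity checks required by Kuperberg, Lovett and Peled.
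\end{abstract}

\section{Introduction}\label{sec:intro}

Let $T_n^*$ be the set of transpositions in $S_n$, and let $T_n:=T_n^*\cup\{\mathrm{id}\}$. A pair $(T,Y)$ of subsets is a \emph{tiling} of $S_n$ if multiplication $T\times Y\to S_n$ is a bijection. Rothaus and Thompson~\cite{RT} ruled out a tiling $(T_n,Y)$ when $|T_n|$ has a prime factor at least $\sqrt n+2$. Fang and Xia~\cite{FX} conjectured that no tiling $(T_n,Y)$ or $(T_n^*,Y)$ exists for $n\geq4$. This is open, although all other nonidentity conjugacy classes of $S_n$ are now known not to tile~\cite{SXZ}.

The known restrictions on $Y$ concern transitivity. A nonempty set $Y\subseteq S_n$ is \emph{$t$-transitive} if the number of its elements sending one $t$-tuple of distinct points to another does not depend on the two tuples. Such sets are also called $t$-wise uniform. For a partition $\lambda\vdash n$, Martin and Sagan~\cite{MS} call $Y$ \emph{$\lambda$-transitive} if the same holds for ordered set partitions with block sizes $\lambda_1,\lambda_2,\dots$. The \emph{density} of $Y$ is $|Y|/n!$. Let $\omega(\lambda)$ be the sum of the contents $j-i$ over the boxes $(i,j)$ of $\lambda$. The following theorem extends a result of Nomura (see~\cite[Theorem~1.2]{FX}).

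\begin{theorem}[Fang--Xia~\cite{FX}]\label{thm:FX}
The factor $Y$ of a tiling $(T_n,Y)$ is $\lambda$-transitive whenever $\omega(\lambda)\geq0$. For both $T_n$ and $T_n^*$, the other factor of a tiling is $\lfloor(n-2)/2\rfloor$-transitive.
\end{theorem}

As a route to the tiling problem, they conjectured that for large $n$ the only $\lfloor(n-2)/2\rfloor$-transitive sets are $A_n$ and $S_n$~\cite[Conjecture~4.2]{FX}. The odd permutations form a trivial exception. The application to tilings, however, would only need the conjecture for sets of density about $2/n^2$. The real question is therefore how transitive a sparse set of permutations can be.

For subgroups, the classification of finite simple groups shows that $6$-transitivity already forces $A_n$ or $S_n$. Nontrivial $t$-transitive sets for arbitrary $t$ were constructed in~\cite{MS,FPY}, and small ones are provided by the next theorem.

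\begin{theorem}[Kuperberg--Lovett--Peled~\cite{KLP}]\label{thm:KLP}
There is a constant $c_0$ such that, for all $1\leq t\leq n$, the group $S_n$ has a $t$-transitive subset of size at most $(c_0n)^{c_0t}$.
\end{theorem}

This bound exceeds $n!$ once $t\geq n/c_0$. In this paper we answer the question: the limit of transitivity for sparse sets is $n-\Theta(\sqrt n)$.

\subsection{Main results of the paper}

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that, whenever $C\sqrt n\leq m<n$, the group $S_n$ can be partitioned into at least $(m^2/n)^{cm}$ sets of equal size, each of which is $(n-m)$-transitive.
\end{theorem}

The order $\sqrt n$ cannot be lowered.

\begin{theorem}\label{thm:lower}
Let $Y\subseteq S_n$ be $(n-m)$-transitive, where $m\geq1$.
\begin{enumerate}[{\rm(a)}]
\item If $m\leq\sqrt n/2$, then $Y$ has density at least $1/n$.
\item For each $\delta\in(0,1)$ there is a constant $A$ such that, if $m\leq(2-\delta)\sqrt n$ and $n$ is sufficiently large, then $Y$ has density at least $n^{-A}$.
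\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
The following statements hold as $n\to\infty$.
\begin{enumerate}[{\rm(a)}]
\item For $e^{-\sqrt n}\leq\alpha<1/n$, the largest $t$ for which $S_n$ has a $t$-transitive subset of density at most $\alpha$ is $n-\Theta(\sqrt n)$.
\item For fixed $\delta>0$ and $n^{1/2+\delta}\leq m<n$, the least density of an $(n-m)$-transitive subset of $S_n$ is $\exp(-\Theta(m\log m))$.
\item Some subset of $S_n$ of size $(1+o(1))\,n!/|T_n|$ is $\lambda$-transitive for every $\lambda\vdash n$ with $\lambda_1\geq C\sqrt n$.
\end{enumerate}
\end{corollary}

Thus~\cite[Conjecture~4.2]{FX} fails even for sets of density $e^{-\Omega(n\log n)}$. We do not settle the tiling conjecture itself; Section~\ref{sec:discussion} explains what part~(c) says about it.

Theorem~\ref{thm:main} comes from a general statement. Let a finite group act transitively on a set $X$ of size $M$. A subspace $V$ of $\R^X$ is \emph{rational} if it is spanned by $V_\Z:=V\cap\Z^X$. We call it \emph{invariant} if it is rational and preserved by the group. For $H\subseteq X$, write $V|_H$ for the space of restrictions to $H$. A nonempty set $Y\subseteq X$ is a \emph{$V$-design} if every function in $V$ has the same average on $Y$ as on $X$.

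\begin{theorem}\label{thm:general}
Let $M$ be larger than a suitable absolute constant. Let $V\subseteq\R^X$ be an invariant space that contains the constants and is spanned by $\{0,1\}$-vectors, and suppose that $\dim V/M\leq\eps\leq(\log M)^{-200}$. Then there is an invariant space $W\supseteq V$ with the following properties.
\begin{enumerate}[{\rm(a)}]
\item For every $H\subseteq X$, we have $\dim W|_H\leq(\log M)\dim V|_H+\eps^{1/2}|H|$.
\item If a positive integer $Q\leq\eps^{-1/5}$ divides the coordinate sum of every vector in $W_\Z$, then $X$ can be partitioned into $Q$ $W$-designs of equal size.
\end{enumerate}
\end{theorem}

In other words, after a small enlargement of the system of constraints, divisibility is the only obstruction.

\subsection{More background}

The closest earlier results are the general theorem behind Theorem~\ref{thm:KLP} and its version for partitions, due to Lovett, Rao and Vardy~\cite{LRV}. Both assume that $V^\perp$ is spanned by integer vectors of $\ell_1$-norm at most some $c_3$, and both lose powers of $c_3$ and of $\dim V$. Better exponents in these theorems would not give Theorem~\ref{thm:main}. Indeed, for $(n-m)$-transitivity with $m=O(\sqrt n)$, the natural spanning vectors are signed sums over Young subgroups and have $(n!)^{1/2-o(1)}$ terms or more, whereas $M/\dim V\leq m!$. Theorem~\ref{thm:general} makes no assumption on $V^\perp$.

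As in~\cite{KLP}, we prove that a probability is positive by estimating its Fourier integral. To control the integrand we use the reverse Minkowski theorem of Regev and Stephens-Davidowitz~\cite{RS}, together with the uniqueness argument behind the canonical filtration of a lattice~\cite{Grayson}. Several other ideas are borrowed. The counting argument in Lemma~\ref{lem:reservoir} adapts the proof of the dual Sudakov inequality~\cite[Section~3.3]{LT}. Rounding one binary digit at a time comes from discrepancy theory~\cite{LSV}, and the sampling estimate in Subsection~\ref{subsec:proofs} follows Talagrand~\cite{Talagrand}. The divisibility condition is verified with a Young subgroup of order prime to $p$, the device that also yields the prime obstruction to tilings~\cite{RT,FX}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the facts about lattices and representations that we need. In Section~\ref{sec:proofs} we establish five technical lemmas, deduce Theorems~\ref{thm:general} and~\ref{thm:main}, and then prove Theorem~\ref{thm:lower} and Corollary~\ref{cor:main}. Section~\ref{sec:discussion} returns to tilings and poses a conjecture on the sharp constant.

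\section{Lattice-theoretic and representation-theoretic results}\label{sec:prelim}

Logarithms are natural, $|x|$ is the Euclidean norm of a vector $x$, and $e_v$ is the $v$-th unit vector.

\subsection{Heights of rational subspaces}

Let $X$ be as above. The \emph{height} $h(U)$ of a rational subspace $U$ is the logarithm of the covolume of $U_\Z$ in $U$, with $h(0)=0$. Note that $e^{2h(U)}$ is a positive integer. For rational $U\subseteq U'$, let $\Lambda(U'/U)$ be the orthogonal projection of $U'_\Z$ to $U^\perp$. This is a lattice of covolume $e^{h(U')-h(U)}$, and its primitive sublattices are the lattices $\Lambda(U''/U)$ with $U\subseteq U''\subseteq U'$.

\begin{lemma}\label{lem:height}
Let $U$ and $U'$ be rational subspaces of $\R^X$.
\begin{enumerate}[{\rm(a)}]
\item $h$ is submodular: $h(U+U')+h(U\cap U')\leq h(U)+h(U')$.
\item If $U$ is invariant of dimension $d\geq1$, then $h(U)\geq\frac d2\log(M/d)$.
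\item Let $U'$ be invariant and $H\subseteq X$. Suppose that $U\subseteq U'$ has codimension $r\geq1$ and contains all vectors of $U'$ that vanish on $H$. Then
\[
h(U'|_H)-h(U|_H)\leq h(U')-h(U)+\frac r2\log\min\Big\{1,\frac{|H|\dim U'}{rM}\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Projection to $U'^\perp$ does not increase lengths, and it maps $\Lambda(U/(U\cap U'))$ injectively onto a sublattice of finite index in $\Lambda((U+U')/U')$.

(b) By transitivity, the orthogonal projection $P$ onto $U$ has all diagonal entries equal to $d/M$. Let the columns of $A$ form a basis of $U_\Z$, and let $A_I$ be a nonsingular $d\times d$ submatrix with row set $I$. As $P=A(A^{\mathsf T}A)^{-1}A^{\mathsf T}$, Hadamard's inequality gives $e^{-2h(U)}\leq(\det A_I)^2e^{-2h(U)}=\det P_{I,I}\leq(d/M)^d$.

(c) Restrict to $H$ and then project to $(U|_H)^\perp$. On $U'$ this map has kernel $U$, so it sends $\Lambda(U'/U)$ injectively onto a sublattice of finite index in $\Lambda(U'|_H/U|_H)$. Its $r$ singular values on $U'\cap U^\perp$ are at most $1$. By the first sentence of~(b), their squares sum to at most $|H|\dim U'/M$. Now apply the AM--GM inequality.
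\end{proof}

We shall use the following \emph{uniqueness principle}. Suppose that a submodular function attains its minimum on the rational subspaces between two given invariant spaces. A sum of minimizers is a minimizer, so there is a unique largest minimizer. If the function is preserved by the group, this minimizer is invariant.

\begin{theorem}[Regev--Stephens-Davidowitz~\cite{RS}]\label{thm:RS}
If all sublattices of a lattice $\Lambda\subseteq\R^d$ have covolume at least $1$, then
\[
\sum_{y\in\Lambda}\exp\big(-100\pi(\log d+2)^2|y|^2\big)\leq\frac32.
\]
\end{theorem}

By rescaling, if $M$ is large, $d\leq M$, and every sublattice of $\Lambda$ of rank $r$ has covolume at least $e^{\mu r}$, then
\begin{equation}\label{eq:RS}
\sum_{y\in\Lambda}\exp\big(-(\log M)^3e^{-2\mu}|y|^2\big)\leq\frac32.
\end{equation}

\subsection{Representations of $S_n$}

Identify $\R^{S_n}$ with the group algebra $\R S_n$, and write $\overline{Y}$ for the sum of the elements of a set $Y$. Let $S^\lambda$ be the irreducible module labelled by $\lambda$, let $f^\lambda$ be its dimension, and let $I^\lambda$ be the two-sided ideal spanned by its matrix coefficients. The conjugate partition is denoted by $\lambda'$, and the Young subgroup by $S_\lambda$. For the two-sided action of $S_n\times S_n$, the invariant spaces are the sums of ideals $I^\lambda$.

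Let $V_m$ be the span of the indicator functions of the cosets $g\,\mathrm{Sym}(\Omega)$, where $g\in S_n$ and $\Omega$ is an $m$-subset of $\{1,\dots,n\}$. The $V_m$-designs are exactly the $(n-m)$-transitive sets. We use four known facts.
\begin{enumerate}[{\rm(F1)}]
\item $\overline{S_\nu}\,I^\lambda\neq0$ if and only if $\lambda$ dominates $\nu$ (Young's rule). Hence $V_m=\bigoplus_{\lambda_1\geq m}I^\lambda$.
\item $\overline{T_n^*}$ acts on $I^\lambda$ as the scalar $\omega(\lambda)$. Every eigenvalue of $\sum_{i<n}(i,n)$ on $I^\lambda$ is the content of a box of $\lambda$ (see~\cite{OV}).
\item $\Z S_n$ has a $\Z$-basis consisting, for each $\lambda\vdash n$, of $(f^\lambda)^2$ elements of the form $g\overline{S_\lambda}g'$ (Murphy~\cite{Murphy}).
\item Pad partitions $\lambda$ and $\nu$ with zeros to a common length, and subtract a rearrangement of $\nu$ from $\lambda$. If the result is nonnegative, with decreasing rearrangement $\gamma$, then the Schur function $s_\lambda$ occurs in $s_\gamma s_\nu$. This is the Parthasarathy--Ranga Rao--Varadarajan theorem of Kumar~\cite{Kumar} and Mathieu~\cite{Mathieu}, applied to the module $V(\lambda)\otimes V(\nu)^*$ of the general linear group.
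\end{enumerate}

For a Young subgroup $H=S_{n_1}\times\dots\times S_{n_b}$ of $S_n$, put $\sigma(H):=\sum_i\sqrt{n_i}$.

\begin{lemma}\label{lem:dim}
We have $\dim V_m|_H\leq(e\,\sigma(H)/m)^{2m}|H|$. In particular, $\dim V_m\leq(e^2n/m^2)^m\,n!$.
\end{lemma}

\begin{proof}
A coset of $\mathrm{Sym}(\Omega)$ either misses $H$ or meets it in a coset of $H\cap\mathrm{Sym}(\Omega)$. Counting the latter cosets gives
\[
\frac{\dim V_m|_H}{|H|}\leq\sum_{m_1+\dots+m_b=m}\prod_i\binom{n_i}{m_i}\frac1{m_i!}
\leq\bigg(\sum_{m_1+\dots+m_b=m}\prod_i\frac{n_i^{m_i/2}}{m_i!}\bigg)^2.
\]
The right side equals $(\sigma(H)^m/m!)^2$, and $m!\geq(m/e)^m$.
\end{proof}

A partition with short rows and columns may have $(f^\lambda)^2$ exponentially smaller than $n!$. The next lemma shows that $I^\lambda$ nevertheless becomes large on a suitable Young subgroup.

\begin{lemma}\label{lem:large}
For each $\lambda\vdash n$ there is a Young subgroup $H$ such that $\sigma(H)\leq5\cdot10^4(\lambda_1+\lambda_1')$ and $\dim I^\lambda|_H\geq e^{-4\sigma(H)}|H|$.
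\end{lemma}

\begin{proof}
Call $\nu\vdash k$ \emph{large} if $(f^\nu)^2\geq e^{-4\sqrt k}k!$. The partition $(1)$ is large, and conjugates of large partitions are large. We show that $s_\lambda$ occurs in a product $\prod_is_{\nu^i}$ with all $\nu^i$ large and with \emph{cost} $\sum_i\sqrt{|\nu^i|}$ at most $5\cdot10^4(\lambda_1+\lambda_1')$. This suffices: for $H=\prod_iS_{|\nu^i|}$, the space $I^\lambda|_H$ then contains the matrix coefficients of $\bigotimes_iS^{\nu^i}$.

We use induction on $|\lambda|$, the empty partition being trivial. By conjugation, assume $\lambda_1\geq\lambda_1'$. Let $r$ be the number of rows longer than $\lambda_1/2$, so that $r\leq\lambda_1$. If $r<3000$, delete the last box of each longest row. This lowers $\lambda_1$ by one and uses fewer than $3000$ factors $s_{(1)}$, so induction applies.

Otherwise, put $d:=\lfloor r/3000\rfloor$ and $k:=64d^2$. By (F1) and Lemma~\ref{lem:dim}, the partitions $\nu\vdash k$ with $\nu_1,\nu_1'<32d$ satisfy
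\[
\sum(f^\nu)^2\geq\big(1-2(e^2/16)^{32d}\big)k!\geq k!/2.
\]
There are at most $e^{3\sqrt k}$ partitions of $k$, so one of these, say $\nu$, is large. Moreover $\nu_d\geq d$, since otherwise $k\leq2(d-1)\cdot32d$.

Regard the first $r$ rows of $\lambda$ as cyclically ordered. For each integer $j$ with $0\leq jd<r$, subtract $\nu_1,\nu_2,\dots$ from rows $jd+1,jd+2,\dots$. Each of the $r$ rows loses at least $d$. It is affected by at most $34$ copies of $\nu$, so it loses at most $34\cdot32d\leq r/2\leq\lambda_1/2$. The result is therefore nonnegative, and its rearrangement $\gamma$ satisfies $\gamma_1\leq\lambda_1-d$ and $\gamma_1'\leq\lambda_1'$. By repeated use of (F4), $s_\lambda$ occurs in $s_\gamma s_\nu^{\lceil r/d\rceil}$. The new factors cost at most $6000\cdot8d$, so induction applies again.
\end{proof}

\begin{lemma}\label{lem:divisible}
Let $2\leq a\leq n$, and let $w\in\Z S_n$ lie in the sum of the ideals $I^\lambda$ with $\max\{\lambda_1,\lambda_1'\}\geq a$. Then, for every prime $p\geq3n/a$, the coefficient sum of $w$ is divisible by the $p$-part of $a!$.
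\end{lemma}

\begin{proof}
Since $\lceil n/(p-1)\rceil\leq\lceil a/2\rceil<a$, there is a Young subgroup $K$ with fewer than $a$ orbits, each of size less than $p$. By (F1), $\overline K$ annihilates every $I^\lambda$ with $\lambda_1'\geq a$. Hence $\overline Kw\in(V_a)_\Z$.

The basis elements in (F3) with $\lambda_1\geq a$ lie in $V_a$, and there are $\dim V_a$ of them. They therefore form a $\Z$-basis of $(V_a)_\Z$, and each has coefficient sum divisible by $a!$. Thus $a!$ divides $|K|$ times the coefficient sum of $w$. Finally, $p\nmid|K|$.
\end{proof}

\section{Designs and highly transitive subsets of $S_n$}\label{sec:proofs}

\subsection{Technical lemmas}

Let $X$, $V$ and $\eps$ be as in Theorem~\ref{thm:general}. All estimates assume that $M$ is sufficiently large. Put
\[
L:=\log M,\quad D:=\eps M,\quad\kappa:=\eps^{1/20},\quad\eta:=L^{-2},\quad s:=2L^4,\quad J:=\lceil10L\rceil,
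\]
and define $\mu$ by $e^{2\mu+2}=\kappa^{-8}$. Note that $\kappa\leq L^{-10}$ and $1<\mu+1\leq L$. A \emph{$p$-random} set contains each point of $X$ independently with probability $p$.

Among the invariant spaces $U\supseteq V$ with $\dim U\leq\kappa^8M$, choose $W$ to minimize $h(U)-\mu\dim U$.

\begin{lemma}\label{lem:closure}
The space $W$ has the following properties.
\begin{enumerate}[{\rm(a)}]
\item $\dim W\leq DL$ and $h(W)\leq DL^2$.
\item If $W'\supseteq W$ is invariant and $\dim W'\leq\kappa^8M$, then every rational $U$ with $V\subseteq U\subseteq W'$ satisfies $h(U)-\mu\dim U\geq h(W)-\mu\dim W$.
\item $W$ satisfies Theorem~\ref{thm:general}\,{\rm(a)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Hadamard's inequality gives $h(V|_H)\leq\frac L2\dim V|_H$ for every $H\subseteq X$. By Lemma~\ref{lem:height}(b), $h(W)\geq(\mu+1)\dim W$. Hence
\[
\dim W\leq h(W)-\mu\dim W\leq h(V)\leq DL,
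\]
which implies~(a). Part~(b) follows from the uniqueness principle.

For~(c), let $U$ be the sum of $V$ and the space of vectors in $W$ that vanish on $H$. Then $U|_H=V|_H$, and $U$ has codimension $r:=\dim W|_H-\dim V|_H$ in $W$. Suppose that $r>\eps^{1/2}|H|$. Then $|H|\dim W/(rM)\leq\kappa^{10}L\leq e^{-2\mu-2}$. Part~(b) gives $h(W)-h(U)\leq\mu r$, so Lemma~\ref{lem:height}(c) yields $h(W|_H)-h(V|_H)\leq-r$. Thus $r\leq\frac L2\dim V|_H$, and~(c) follows.
\end{proof}

Consider the torus $\T:=W/W_\Z\subseteq(\R/\Z)^X$ with its Haar probability measure. For $\theta\in\T$, let $\tilde\theta$ be its representative in $[-\frac12,\frac12)^X$. This vector lies in $W+\Z^X$, but it need not lie in $W$, even when all its entries are small. Overcoming this is the purpose of the next two lemmas.

For $Z\subseteq X$, let $\Gamma_Z$ be the group of pairs $(x,\theta)\in\R^Z\times\T$ such that $x_v=\theta_v$ modulo $1$ for all $v\in Z$. Let $\pi_Z$ be the probability measure on $\Gamma_Z$ whose density with respect to Haar measure is proportional to $e^{-s|x|^2}$. We say that $Z$ \emph{controls} $v$ if $v\notin Z$ and there is a rational linear form $\ell_v$ on $\R^Z$ such that the event
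\begin{equation}\label{eq:control}
|\tilde\theta_v|\leq\eta\quad\text{and}\quad\tilde\theta_v=\ell_v(x)
\end{equation}
has $\pi_Z$-probability at least $0.99$.

\begin{lemma}\label{lem:control}
There is $p\leq\kappa^{10}$ such that each $v\in X$ is controlled by a $p$-random set with probability at least $1-\kappa^9$.
\end{lemma}

\begin{proof}
By transitivity, it suffices to bound the expected number of uncontrolled points by $\kappa^9M$. We treat the two conditions in~\eqref{eq:control} in turn.

Let $\vartheta(y):=\sum_{j\in\Z}e^{-s(y+j)^2}$. Pairing $j$ with $-j$, and using Poisson summation, we get $e^{-sy^2}\vartheta(0)\leq\vartheta(y)\leq\vartheta(0)\leq2$. Since $s\eta^2=2$, we also have $\vartheta(y)\leq3e^{-2}\leq\vartheta(0)/2$ for $\eta<|y|\leq\frac12$. Define
\[
\Xi(Z):=\int_\T\prod_{v\in Z}\frac{\vartheta(\theta_v)}{\vartheta(0)}\,d\theta .
\]
Let $d=\dim W$. A cube in $W$ of side $(sd)^{-1/2}$, centred at $0$, embeds in $\T$ with measure $(sd)^{-d/2}e^{-h(W)}$, and the integrand is at least $e^{-1}$ on it. Hence $0\leq-\log\Xi(Z)\leq3DL^2$. Differentiating $-\E\log\Xi(Z)$ in $p$, where $Z$ is $p$-random, we find $p\in[\kappa^{10}/2,\kappa^{10}]$ with
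\[
\sum_{v\in X}\E\log\frac{\Xi(Z\setminus\{v\})}{\Xi(Z\cup\{v\})}\leq\frac{6DL^2}{\kappa^{10}}=6L^2\kappa^{10}M.
\]
Each logarithm is nonnegative, and for $v\notin Z$ it is at least $\frac12\pi_Z(|\tilde\theta_v|>\eta)$. So, on average, at most $2400L^2\kappa^{10}M$ points $v\notin Z$ have $\pi_Z(|\tilde\theta_v|>\eta)>1/200$.

For every $S\subseteq X$, fix a rational space $W_S$ with $W|_S\subseteq W_S\subseteq\R^S$ that minimizes $h+\dim$. Lemma~\ref{lem:height}(c), applied to the kernel of restriction, gives $h(W|_S)\leq h(W)$. Therefore $\dim W_S\leq h(W)+\dim W\leq2DL^2$. By minimality, \eqref{eq:RS} applies to $\Lambda_S:=\Lambda(\R^S/W_S)$ with $-1$ in place of $\mu$.

Under $\pi_S$, the vector $x$ has Gaussian density on the group $W|_S+\Z^S$. Its projection to the lattice $\Lambda(\R^S/W|_S)$ thus takes each value $y$ with probability proportional to $e^{-s|y|^2}$. The cosets of the sublattice $\Lambda(W_S/W|_S)$ correspond to the points $y\in\Lambda_S$. By Poisson summation, the coset of $y$ has at most $e^{-s|y|^2}$ times the mass of the sublattice. Hence
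\[
\pi_S(x\notin W_S)\leq\sum_{0\neq y\in\Lambda_S}e^{-s|y|^2}\leq\Big(\sum_{0\neq y\in\Lambda_S}e^{-e^2L^3|y|^2}\Big)^{2L/e^2}\leq2^{-2L/e^2}.
\]

Now let $v\notin Z$ and $S=Z\cup\{v\}$. The measure $\pi_S$ arises from $\pi_Z$ by adjoining $x_v\in\theta_v+\Z$ with weight $e^{-sx_v^2}$ and dividing by the total mass, which is at most $2$. Consequently,
\[
\pi_Z\big(|\tilde\theta_v|\leq\eta\text{ and }(x,\tilde\theta_v)\notin W_S\big)\leq2e^2\cdot2^{-2L/e^2}\leq1/200 .
\]
If $e_v\notin W_S$, then on $W_S$ the $v$-th coordinate is a rational linear form in the others. The expected number of $v\notin Z$ with $e_v\in W_{Z\cup\{v\}}$ equals
\[
\frac{1-p}p\,\E\,|\{v\in Z: e_v\in W_Z\}|\leq\frac{2DL^2}p\leq4L^2\kappa^{10}M .
\]
Including the points of $Z$, the expected number of uncontrolled points is at most $(2404L^2+1)\kappa^{10}M\leq\kappa^9M$.
\end{proof}

Let $B:=\{x\in W:\|x\|_\infty\leq4\eta\}$. The vectors in $(J+1)B$ have entries of size at most $1/6$, and we identify this set with its image in $\T$. A family $\cF\subseteq\T$ is \emph{separated} if no two distinct members differ by an element of $B$. Put $E_S(\theta):=\sum_{v\in S}\tilde\theta_v^2$. We call $R\subseteq X$ a \emph{reservoir} if, for every $\rho\geq0$, every separated family on which $E_R\leq\rho$ has at most $e^{\rho/10}$ members.

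\begin{lemma}\label{lem:reservoir}
A $\kappa^5$-random set is a reservoir with probability at least $1-M^{-2}$.
\end{lemma}

\begin{proof}
We repeatedly use the following observation. If $y\geq0$ and an integer $N$ satisfies $N\leq\frac32e^y$, then $N\leq e^{3y}$, because $N\geq2$ forces $e^y\geq\frac43$.

\emph{Step 1: an invariant space.} Let $Z$ be $p$-random, with $p$ as in Lemma~\ref{lem:control}, and choose a form $\ell_v$ for each controlled point $v$. Define
\[
U:=\{u\in\R^X:\text{for some }x\in\R^Z,\ u_v=\ell_v(x)\text{ for all controlled }v\}.
\]
Then $\E\dim U\leq2\kappa^9M$. Applying a uniformly random group element to $Z$ and its forms, we may assume that the law of $U$ is preserved by the group. The function
\[
\varphi(F):=\tfrac12\dim F-\E\dim(F\cap U)
\]
on rational subspaces $F$ is submodular and takes finitely many values. Let $W_0$ be its largest minimizer, which is invariant. From $\varphi(W_0)\leq\varphi(0)=0$ we get $\dim W_0\leq4\kappa^9M$. So $W':=W+W_0$ is invariant of dimension at most $\kappa^8M$.

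Submodularity and minimality give $\varphi(F\cap W_0)\leq\varphi(F)$ for all $F$. With $\Delta(F):=\dim F-\dim(F\cap W_0)$, this reads $\E\Delta(F\cap U)\leq\Delta(F)/2$.

Take independent copies $(Z_i,U_i)$ for $1\leq i\leq J$, and an independent $\kappa^7$-random set $Z_0$. With probability at least $1-M^{-3}$, the following all hold:
\begin{enumerate}[{\rm(i)}]
\item every point is controlled by some $Z_i$ with $i\geq1$;
\item $U_1\cap\dots\cap U_J\subseteq W_0$;
\item $\sum_{v\in Z_0}u_v^2\geq\frac12\kappa^7|u|^2$ for all $u\in W'$.
\end{enumerate}
Indeed, (i) and~(ii) each fail with probability at most $M2^{-J}$. The projection onto $W'$ has diagonal entries at most $\kappa^8$, so by the matrix Chernoff bound~\cite{Tropp}, (iii) fails with probability at most $Me^{-1/(8\kappa)}$. Since $Jp+\kappa^7\leq\kappa^6$, we can arrange that $Z_0,\dots,Z_J$ lie in a $\kappa^6$-random set $S$.

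\emph{Step 2: a weak bound.} Assume (i)--(iii), and let $\cF$ be separated with $E_S\leq\rho$ on $\cF$. We claim that
\begin{equation}\label{eq:weak}
|\cF|\leq e^{L^7\rho}.
\end{equation}
Give the group $\prod_{i=1}^J(\Gamma_{Z_i})^J$ the product measure $\Pi$, so that a point consists of $J$ independent samples from each $\pi_{Z_i}$. Let $\mathcal A$ be the event that, for every $i$ and every $v$ controlled by $Z_i$, more than half of the samples from $\pi_{Z_i}$ satisfy~\eqref{eq:control}. Then $\mathcal A=-\mathcal A$ and $\Pi(\mathcal A)\geq1-JM5^{-J}\geq\frac23$.

For $\psi\in\cF$, let $\mathcal A_\psi$ be the translate of $\mathcal A$ obtained by adding $(\tilde\psi|_{Z_i},\psi)$ to every sample in $\Gamma_{Z_i}$. The symmetry of $\mathcal A$ and the inequality $e^{-s|x+y|^2}+e^{-s|x-y|^2}\geq2e^{-s|x|^2-s|y|^2}$ give
\[
\Pi(\mathcal A_\psi)\geq\tfrac23e^{-sJ^2\rho}.
\]
Choose a maximal $\cN\subseteq\cF$ whose translates are pairwise disjoint. Then $|\cN|\leq\frac32e^{sJ^2\rho}$, and so $|\cN|\leq e^{3sJ^2\rho}$.

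Assign to each $\psi\in\cF$ some $a\in\cN$ with $\mathcal A_\psi\cap\mathcal A_a\neq\varnothing$, and let $u$ be the representative of $\psi-a$ in $[-\frac12,\frac12)^X$. The difference of the two shifts is a difference of two points of $\mathcal A$. If $Z_i$ controls $v$, with form $\ell_v$, then some sample position satisfies~\eqref{eq:control} in both of these points. Hence
\[
|u_v|\leq2\eta\quad\text{and}\quad u_v=\ell_v\big((\tilde\psi-\tilde a)|_{Z_i}\big).
\]
Thus $u\in U_i$ for every $i$. By~(i) and~(ii), $\|u\|_\infty\leq2\eta$ and $u\in W'$. As $u\in W+\Z^X$, its projection $y$ to $W^\perp$ lies in $\Lambda(W'/W)$. Since $E_S(\psi-a)\leq4\rho$, (iii) gives $|y|^2\leq8\kappa^{-7}\rho$.

Two members of $\cF$ with the same $a$ and $y$ differ by an element of $B$, so they coincide. By Lemma~\ref{lem:closure}(b) and~\eqref{eq:RS}, the number of possible $y$ is at most
\[
\tfrac32\exp(8L^3e^{-2\mu}\kappa^{-7}\rho)=\tfrac32\exp(8e^2L^3\kappa\rho)\leq\tfrac32e^\rho,
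\]
and hence at most $e^{3\rho}$. As $3sJ^2+3\leq L^7$, this proves~\eqref{eq:weak}.

\emph{Step 3: amplification.} A $\kappa^5$-random set $R$ contains $K:=\lceil90L^7\rceil$ disjoint sets, each of which is $\kappa^6$-random. With probability at least $1-M^{-2}$, all of them satisfy~\eqref{eq:weak} for all $\rho$ and $\cF$. Let $\cF$ be separated with $E_R\leq\rho$ on $\cF$. It is finite by~\eqref{eq:weak}. For one of the $K$ sets, say $S$, the average of $E_S$ over $\cF$ is at most $\rho/K$. So $E_S\leq3\rho/K$ on at least two thirds of $\cF$. Now~\eqref{eq:weak} gives $|\cF|\leq\frac32e^{\rho/30}$, whence $|\cF|\leq e^{\rho/10}$.
\end{proof}

\begin{lemma}\label{lem:halving}
Let $k\in\{0,1,2\}^X$ be positive on a reservoir $R$, and suppose that $\langle k,w\rangle$ is even for all $w\in W_\Z$. Then there is an integer vector $u\perp W$ with $|u_v|\leq k_v$ and $u_v\equiv k_v\pmod2$ for all $v$.
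\end{lemma}

\begin{proof}
Let $u_v$ be a sum of $k_v$ random signs, all independent. Then $x\mapsto e^{\pi i\langle u,x\rangle}$ is a character of $\T$, and it is trivial exactly when $u\perp W$. Hence
\[
\Pr(u\perp W)=\int_\T\Phi,\quad\text{where}\quad\Phi(x):=\prod_v\cos(\pi x_v)^{k_v}\quad(x\in W).
\]
The function $\Phi$ is positive on $P:=(J+1)B$, so it suffices to show that $\int_{\T\setminus P}|\Phi|<\int_P\Phi$.

Put $E(\theta):=\sum_vk_v\sin^2(\pi\theta_v)$, so that $E_R\leq E\leq2M$. If $\theta\notin B$, then $\{0,\theta\}$ is separated, and so $E(\theta)\geq10\log2>6$. For $0\leq j\leq J$, define
\[
\rho_j(\theta):=\min_{x\in jB}E(\theta+x)\quad\text{and}\quad\tau_j:=2^{J-j}.
\]
For $\theta\notin P$ we have $\rho_0(\theta)\leq\tau_0$ and $\rho_J(\theta)>6>\tau_J$. Hence some $j<J$ satisfies $\rho_j(\theta)\leq\tau_j$ and $\rho_{j+1}(\theta)>\tau_j/2$. Moreover $\tau_j\geq8$, because $\rho_j\geq\rho_J$. Let $\cN_j$ be a maximal separated subset of $\{E\leq\tau_j\}$, so that $|\cN_j|\leq e^{\tau_j/10}$. Then $\T\setminus P$ is covered by the sets $a+K_{j,a}$ with $\tau_j\geq8$ and $a\in\cN_j$, where
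\[
K_{j,a}:=\{x\in(j+1)B:\rho_{j+1}(a+x)>\tau_j/2\}.
\]

Let $x,x'\in K_{j,a}$, and put $y:=(x-x')/2$ and $z:=a+x-y$. Then $y\in(j+1)B$, so $E(z)>\tau_j/2$. Since $\cos^2(\pi y_v)\geq\frac34$ and $\frac14\leq\frac3{4e}$, we have
\begin{align*}
|\cos\pi(z_v+y_v)\cos\pi(z_v-y_v)|&=|\cos^2(\pi y_v)-\sin^2(\pi z_v)|\\
&\leq\cos^2(\pi y_v)\,e^{-\sin^2(\pi z_v)}.
\end{align*}
Therefore $|\Phi(a+x)\Phi(a+x')|\leq e^{-\tau_j/2}\Phi(y)^2$. The Pr\'ekopa--Leindler inequality states that $\int F\geq(\int f\int g)^{1/2}$ for nonnegative functions with $F(\frac{x+x''}2)^2\geq f(x)g(x'')$ for all $x,x''$. Apply it in $W$, with $f(x)=|\Phi(a+x)|$ on $K_{j,a}$ and $f=0$ elsewhere, and with $g(x)=f(-x)$. It gives
\[
\int_{a+K_{j,a}}|\Phi|\leq e^{-\tau_j/4}\int_P\Phi .
\]
The lemma follows, since $\sum_{\tau=8,16,32,\dots}e^{\tau/10-\tau/4}<1$.
\end{proof}

Write $z\sim z'$ if $z-z'\perp W$, and call $z\in\R^X$ \emph{admissible} if $\langle z,w\rangle\in\Z$ for all $w\in W_\Z$.

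\begin{lemma}\label{lem:rounding}
Let $R_1,\dots,R_4$ be disjoint reservoirs, and let $z\in[0,1]^X$ be admissible. Suppose that $z=\frac12$ on $R_1\cup R_2\cup R_3$, that $\frac14<z<\frac34$ on $R_4$, and that the entries of $z$ outside $R_4$ are dyadic rationals. Then $z\sim\one_Y$ for some subset $Y$ of the support of $z$.
\end{lemma}

\begin{proof}
If $\theta\in\T$ vanishes on $R_4$, then all its multiples lie in $B$ by the reservoir property, and so $\theta=0$. Thus the coordinates in $R_4$ generate the character group of $\T$. Equivalently, every admissible vector is $\sim$-equivalent to an integer vector supported on $R_4$. Choose such vectors $b\sim z$ and $b^v\sim e_v$. The affine space
\[
\{z':z'\sim z\text{ and }z'=z\text{ outside }R_4\}
\]
has rational direction and contains the dyadic point $b+\sum_{v\notin R_4}z_v(e_v-b^v)$. Its dyadic points are therefore dense, and we may assume that $z$ is dyadic.

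Suppose that $z\in2^{-i}\Z^X$ with $i\geq1$, and let $O$ be the set of $v$ for which $2^iz_v$ is odd. Put $k=1$ on $O$, $k=2$ on $R_{\min\{i,4\}}\setminus O$, and $k=0$ elsewhere. For $w\in W_\Z$ we have $\langle k,w\rangle\equiv2^i\langle z,w\rangle\equiv0\pmod2$. With $u$ from Lemma~\ref{lem:halving}, replace $z$ by $z+2^{-i}u\in2^{-(i-1)}\Z^X$. Repeat until $z$ is integral.

It remains to check that the entries stay in $[0,1]$. A move at a point of $O$ preserves this. During the steps with $i\geq4$, an entry in $R_4$ moves by less than $\frac14$ in total. For $i\leq3$, the entries in $R_i$ still equal $\frac12$ when step $i$ begins, and they move by at most $\frac12$ in that step; for $i=1$ this holds because $R_1\subseteq O$. Finally, entries that were initially zero never move.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:general} and~\ref{thm:main}}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
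Part~(a) is Lemma~\ref{lem:closure}(c). For~(b), let $2\leq Q\leq\kappa^{-4}$. The hypothesis says that $\one_X/Q$ is admissible. Put $\beta:=\kappa^5$ and $y^+:=\max\{y,0\}$, and call $R\subseteq X$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
\Big|\sum_{v\in R}x_v^+-\beta\sum_{v\in X}x_v^+\Big|\leq\frac\beta{1000}\|x\|_1\quad\text{for all }x\in W.
\end{equation}
Let $R$ be $\beta$-random, let $\zeta$ have independent random signs on $R$ and zeros elsewhere, and let $P_W$ be the orthogonal projection onto $W$. By symmetrization and the contraction principle~\cite[Lemma~6.3 and Theorem~4.12]{LT}, the expected supremum of the left side of~\eqref{eq:balanced} over $x\in W$ with $\|x\|_1\leq1$ is at most
\[
4\,\E\sup_x|\langle\zeta,x\rangle|\leq4\,\E\|P_W\zeta\|_\infty\leq4\sqrt{2\,\frac{\dim W}M\log(2M)}\leq8L\kappa^{10}.
\]
So $R$ fails to be balanced with probability at most $8000L\kappa^5$. Since $4Q\beta\leq1$, we can choose $4Q$ disjoint sets, each $\beta$-random. By Lemma~\ref{lem:reservoir} and a union bound, there are disjoint balanced reservoirs $R_{i,j}$ for $1\leq i\leq Q$ and $1\leq j\leq4$. Applying~\eqref{eq:balanced} to $\pm x$ shows that each of them satisfies
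\begin{equation}\label{eq:l1}
|\langle\one_R-\beta\one_X,x\rangle|\leq\frac\beta{500}\|x\|_1\quad\text{and}\quad\sum_{v\in R}|x_v|\geq\frac\beta2\|x\|_1\qquad(x\in W).
\end{equation}

Put $R_i:=\bigcup_jR_{i,j}$. For $q=Q,Q-1,\dots,1$, we construct $X_q\supseteq R_1\cup\dots\cup R_q$ with $\one_{X_q}\sim\frac qQ\one_X$, starting from $X_Q=X$. Given $X_q$ with $q\geq2$, define
\[
z:=\alpha\one_{X_q\setminus(R_1\cup\dots\cup R_q)}+\tfrac12\one_{R_q},\quad\text{where}\quad\alpha:=\frac{1-2Q\beta}{q(1-4Q\beta)}\in\Big(0,\frac{1.1}q\Big).
\]
Then
\[
z-\frac1Q\one_X\sim\frac12\sum_j(\one_{R_{q,j}}-\beta\one_X)-\alpha\sum_{i\leq q}\sum_j(\one_{R_{i,j}}-\beta\one_X).
\]
By~\eqref{eq:l1}, $|\langle z-\one_X/Q,x\rangle|\leq0.013\beta\|x\|_1$ for $x\in W$. After replacing $\alpha$ by a sufficiently close dyadic rational, we still have
\[
|\langle z-\one_X/Q,x\rangle|\leq\frac15\sum_{v\in R_{q,4}}|x_v|\qquad(x\in W).
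\]
By the Hahn--Banach theorem, there is $\xi$ supported on $R_{q,4}$ with $\|\xi\|_\infty\leq\frac15$ and $z-\xi\sim\one_X/Q$. Lemma~\ref{lem:rounding}, applied to $z-\xi$, gives $Y_q\subseteq X_q\setminus(R_1\cup\dots\cup R_{q-1})$ with $\one_{Y_q}\sim\one_X/Q$. Put $X_{q-1}:=X_q\setminus Y_q$. At the end, $Y_Q,\dots,Y_2,X_1$ is the required partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C$ large. The hypothesis $C\sqrt n\leq m<n$ forces $m\geq C^2$ and $\log n!\leq m^4$. Put
\[
\eps:=(e^2n/m^2)^m\leq e^{-2m}\quad\text{and}\quad a:=\lfloor m/10^6\rfloor.
\]
By Lemma~\ref{lem:dim}, Theorem~\ref{thm:general} applies to $X=S_n$ and $V=V_m$, with $S_n\times S_n$ acting on both sides. The resulting space $W$ is a sum of ideals $I^\lambda$.

Suppose that $I^\lambda\subseteq W$ for some $\lambda$ with $\lambda_1,\lambda_1'<a$. The subgroup $H$ given by Lemma~\ref{lem:large} has $\sigma(H)\leq m/10$. By Theorem~\ref{thm:general}(a) and Lemma~\ref{lem:dim},
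\[
e^{-2m/5}\leq\frac{\dim W|_H}{|H|}\leq m^4(e/10)^{2m}+e^{-m},
\]
which is false for large $m$. Hence Lemma~\ref{lem:divisible} applies to every $w\in W_\Z$.

Let $Q$ be the largest divisor of $a!$ whose prime factors are all at least $3n/a$. Then $Q$ divides the coefficient sum of every $w\in W_\Z$. The exponent of $p$ in $a!$ lies between $a/p-1$ and $a/(p-1)$, so the estimates of Chebyshev and Mertens give
\[
\log Q=a\sum_{3n/a\leq p\leq a}\frac{\log p}p+O(a)=a\big(\log(m^2/n)+O(1)\big).
\]
For large $C$, this yields $(m^2/n)^{cm}\leq Q\leq\eps^{-1/5}$ with $c=10^{-7}$. By Theorem~\ref{thm:general}(b), $S_n$ splits into $Q$ $W$-designs of equal size. Since $W\supseteq V_m$, they are $(n-m)$-transitive.
\end{proof}

\subsection{Other results}

The column indices of the boxes of $\lambda\vdash n$ sum to at most $n(\lambda_1+1)/2$. By the Cauchy--Schwarz inequality, their row indices sum to at least $n(n/\lambda_1+1)/2$. Hence
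\begin{equation}\label{eq:content}
\omega(\lambda)\leq\frac n2\Big(\lambda_1-\frac n{\lambda_1}\Big).
\end{equation}
For a nonempty set $Y$ of density $\alpha$, put $f:=\overline Y-\alpha\overline{S_n}$, so that $|f|^2=(1-\alpha)|Y|$. If $f$ lies in the sum of the ideals $I^\lambda$ with $\omega(\lambda)\leq-b$, then (F2) gives the ratio bound
\begin{equation}\label{eq:ratio}
0\leq\frac{\langle\overline{T_n^*}\,\overline Y,\overline Y\rangle}{|Y|}\leq\alpha\binom n2-(1-\alpha)b .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By (F1), $f$ lies in the sum of the $I^\lambda$ with $\lambda_1<m$.

(a) Here $n\geq4$. By~\eqref{eq:content}, we may take $b=\frac34n^{3/2}$ in~\eqref{eq:ratio}. This gives $\alpha\geq3/(2\sqrt n+3)\geq1/n$.

(b) We count closed walks, as in the Alon--Boppana bound. Let $\xi:=\sum_{i<n}(i,n)$ and $b:=\sqrt{n-2}$. The coefficient of the identity in $\xi^{2j}$ counts closed walks in an $(n-1)$-regular graph, so it is at least $b^{2j}$ times the $j$-th Catalan number. The Catalan numbers are the even moments of a semicircular random variable $\zeta$ on $[-2,2]$. Fix an odd $k=k(\delta)$ with $\E(1+\zeta)^k\geq2(3-\delta/2)^k$. The coefficients of $(\xi+b)^k$ are nonnegative, and by (F2) its eigenvalues on the components of $f$ are at most $(m+b)^k$. Therefore
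\[
2(3-\delta/2)^kb^k\leq\frac{\langle(\xi+b)^k\,\overline Y,\overline Y\rangle}{|Y|}\leq\alpha(2n)^k+(m+b)^k .
\]
For large $n$ we have $m+b\leq(3-\delta/2)b$, and so $\alpha\geq(2n)^{-k}\geq n^{-2k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Enlarge $C$ so that, for $m=\lceil C\sqrt n\rceil$, the parts in Theorem~\ref{thm:main} have density at most $e^{-\sqrt n}$. Together with Theorem~\ref{thm:lower}(a), this proves~(a). A suitable union of these parts has size $(1+o(1))\,n!/|T_n|$. This proves~(c), because for $\lambda_1\geq m$ a coset of a conjugate of $S_\lambda$ is a disjoint union of $|S_\lambda|/m!$ cosets of some $\mathrm{Sym}(\Omega)$ with $|\Omega|=m$. Finally, an $(n-m)$-transitive set meets every coset of $S_m$, so its density is at least $1/m!$. With Theorem~\ref{thm:main}, this gives~(b).
\end{proof}

\section{Conjectures and discussions}\label{sec:discussion}

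The first assertion of Theorem~\ref{thm:FX} has a simple converse.

\begin{proposition}\label{prop:converse}
If $Y$ is $\lambda$-transitive for every $\lambda\vdash n$ with $\omega(\lambda)\geq0$, then $|Y|\geq n!/|T_n|$, with equality exactly when $(T_n,Y)$ is a tiling.
\end{proposition}

\begin{proof}
For each such $\lambda$, the vector $f$ is orthogonal to the ideal generated by $\overline{S_\lambda}$, which contains $I^\lambda$. Thus~\eqref{eq:ratio} holds with $b=1$, and $\alpha\geq1/|T_n|$. Equality forces $\overline{T_n^*}f=-f$, that is, $\overline{T_n}\,\overline Y=\overline{S_n}$. Conversely, a tiling has $|Y|=n!/|T_n|$.
\end{proof}

The tiling problem for $T_n$ is therefore a problem about sparse transitive sets. By~\eqref{eq:content}, every partition in Proposition~\ref{prop:converse} has $\lambda_1\geq\sqrt n$. Corollary~\ref{cor:main}(c) meets all the requirements with $\lambda_1\geq C\sqrt n$ simultaneously, at asymptotically the right size. It leaves out the partitions with $\sqrt n\leq\lambda_1<C\sqrt n$, and it does not give the exact size, since Lemma~\ref{lem:divisible} says nothing about small primes. A proof of the tiling conjecture through transitivity must use at least one of these two features.

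It remains to find the constant in the threshold. By the Robinson--Schensted correspondence, $\dim V_m/n!$ is the probability that a random permutation has an increasing subsequence of length $m$. This drops from $1-o(1)$ to $o(1)$ at $m\sim2\sqrt n$~\cite{LS,VK}. If unequal weights are allowed, then $\dim V_m$ permutations suffice by Carath\'eodory's theorem (compare~\cite{AL}). This suggests that the constant $2$ in Theorem~\ref{thm:lower}(b) is the truth for sets as well.

\begin{conjecture}
For all $\delta,A>0$ and all sufficiently large $n$, the group $S_n$ has a $\lfloor n-(2+\delta)\sqrt n\rfloor$-transitive subset of density at most $n^{-A}$.
\end{conjecture}

\end{document}
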